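\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\pv}{\mathrm{p.v.}\!}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\k{\kappa}
\def\L{\Lambda}
\def\p{\partial}

\begin{document}

\title[The Forced Fractional Euler Alignment System]{An Elementary Approach to Weak and Strong Solutions of the Forced Fractional Euler Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler alignment system on the circle, with kernel $|x|^{-1-\a}$ ($0<\a<2$) and an external force. We give short, self-contained proofs of Leslie's theorems on regular, weak, and strong solutions and on the energy laws. The main observation is that the velocity gradient solves a Riccati equation whose diffusion kernel is an average of the density. No parabolic regularity theorem is quoted. The same proofs give somewhat more than the original statements: the energy equalities need no Onsager-type hypothesis, strong solutions exist also for $\a=1$, and the weak solutions flock.
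\end{abstract}

\maketitle

\section{Introduction}

\subsection{The System}
Let $0<\a<2$ and $\T=\R/2\pi\mathbb Z$. A velocity $u$ and a density $\rho\ge0$ on $\T\times[0,\infty)$ evolve under a given force $f$ according to
\begin{equation}\label{e:sys}
u_t+uu'=-\L(\rho u)+u\L\rho+f,\qquad \rho_t+(\rho u)'=0.
\end{equation}
A prime stands for $\p_x$, functions on $\T$ are extended periodically, and
\[
\L g(x)=-\pv\int_\R\frac{\d_zg(x)}{|z|^{1+\a}}\,dz,\qquad \d_zg(x)=g(x+z)-g(x).
\]
Thus $\L$ is the multiplier with symbol $c_\a|n|^\a$. The system is the hydrodynamic form of the Cucker--Smale model \cite{CS}, with a singular kernel that favors interactions between nearby agents.

\subsection{Auxiliary Quantities and Notation}
The mass $\cM=\int_\T\rho\,dx$ is conserved. In terms of $e=u'-\L\rho$, the system reads
\begin{equation}\label{e:cons}
u_t+ue+\L(\rho u)=f,\qquad \rho_t+(\rho u)'=0,\qquad u'=e+\L\rho.
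\end{equation}
Applying $\p_x$ to the first equation and $\L$ to the second, and subtracting, gives
\begin{equation}\label{e:e}
e_t+(ue)'=f'.
\end{equation}
Put $D=\p_t+u\p_x$, $q=e/\rho$, and $p=q'/\rho$. Then
\begin{gather}
Du=\pv\int_\R\frac{\d_zu(x)\,\rho(x+z)}{|z|^{1+\a}}\,dz+f,\qquad D\rho+\rho\L\rho=-e\rho,\label{e:D1}\\
Dq=f'/\rho,\qquad Dp=\rho^{-1}(f'/\rho)'.\label{e:D2}
\end{gather}
We write $\|g\|$ for the norm of $L^\infty(\T)$, and $[g]_\beta=\sup_{x,\,z\ne0}|\d_zg(x)|/|z|^\beta$ for $0\le\beta<1$. The subscript in $g_\e$ denotes convolution in $x$ with $\eta_\e=\e^{-1}\eta(\cdot/\e)$, where $\eta$ is a standard nonnegative mollifier.

\subsection{Three Notions of Solution}
The following definitions are those of \cite{L}. We call $(u_0,\rho_0,e_0)\in(L^\infty)^3$ \emph{compatible} if $u_0'=e_0+\L\rho_0$ in distributions.

\begin{defn}
A \emph{weak solution} on $[0,T]$ with compatible data $(u_0,\rho_0,e_0)$ is a triple $(u,\rho,e)$ with
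\[
u,\rho,\rho^{-1},e\in L^\infty(\T\times(0,T)),\qquad u,\rho\in L^2(0,T;H^{\a/2}),
\]
such that $u'=e+\L\rho$ in distributions and, for each $\varphi\in C^\infty(\T\times[0,T])$ and a.e.\ $t$,
\begin{align*}
\int_\T u\varphi(t)\,dx-\int_\T u_0\varphi(0)\,dx&=\int_0^t\!\!\int_\T (u\varphi_t-ue\varphi-\rho u\L\varphi+f\varphi)\,dx\,ds,\\
\int_\T \rho\varphi(t)\,dx-\int_\T \rho_0\varphi(0)\,dx&=\int_0^t\!\!\int_\T(\rho\varphi_t+\rho u\varphi')\,dx\,ds.
\end{align*}
It is a \emph{strong solution} if the data lie in $W^{1,\infty}$ and $u,\rho,e\in L^\infty(0,T;W^{1,\infty})$.
\end{defn}

\begin{defn}
A \emph{regular solution} on $[0,T]$ is a classical solution $(u,\rho)\in C([0,T];H^4\times H^{3+\a})$ of \eqref{e:sys} with $\rho>0$. (If $f$ is only measurable in time, the velocity equation is understood for a.e.\ $t$.)
\end{defn}

A solution of any of these kinds is \emph{global} if it is a solution on every $[0,T]$.

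\subsection{Alignment and Flocking}
A solution undergoes \emph{fast flocking} in $X\times Y$ if there are a constant $\bar u$ and a profile $\rho_\infty$ such that
\[
\|u(t)-\bar u\|_X+\|\rho(t)-\rho_\infty(\cdot-t\bar u)\|_Y\to0
\]
exponentially as $t\to\infty$. Exponential decay of $\|u(t)-\bar u\|$ alone is called \emph{fast alignment}.

\subsection{Earlier Work and Main Results}
For $f=0$, global regularity is due to Shvydkoy and Tadmor \cite{ST1,ST2,ST3} and to Do, Kiselev, Ryzhik, and Tan \cite{DKRT}. The first group combines H\"older estimates for nonlocal parabolic equations \cite{S} with the nonlinear maximum principle of Constantin and Vicol \cite{CV}, and also proves flocking. For $\a=1$, Lear \cite{Lear} notes that this argument can be shortened by quoting Schauder estimates. The second group propagates a modulus of continuity in the manner of \cite{KNV}. That method has since been extended to other interactions \cite{KT,MTX} and to unidirectional flows in higher dimensions \cite{LMTX,TX}.

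The theory for forced flows and rough data is due to Leslie \cite{L}; see \cite{Lear} for a unidirectional version. The main result of \cite{L} is stated there as four theorems. We prove all four, in the following form.

\begin{theorem}\label{t:reg}
If $(u_0,\rho_0)\in H^4\times H^{3+\a}$, $\rho_0>0$, and $f\in L^\infty(0,\infty;H^4)$, there is a global regular solution with these data.
\end{theorem}

\begin{theorem}\label{t:en}
Every weak solution on $[0,T]$ with $f\in L^2(\T\times[0,T])$ satisfies, for a.e.\ $t$,
\begin{align}
\frac12\int_\T\rho u^2(t)\,dx+\frac12\int_0^t\!\!\int_\T\!\int_\R\rho(x)\rho(y)\frac{|u(x)-u(y)|^2}{|x-y|^{1+\a}}\,dy\,dx\,ds
&=\frac12\int_\T\rho_0u_0^2\,dx+\int_0^t\!\!\int_\T\rho uf,\label{e:en1}\\
\int_\T\rho^2(t)\,dx+\frac12\int_0^t\!\!\int_\T\!\int_\R(\rho(x)+\rho(y))\frac{|\rho(x)-\rho(y)|^2}{|x-y|^{1+\a}}\,dy\,dx\,ds
&=\int_\T\rho_0^2\,dx-\int_0^t\!\!\int_\T e\rho^2.\label{e:en2}
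\end{align}
\end{theorem}

\begin{theorem}\label{t:wk}
Suppose $(u_0,\rho_0,e_0)\in(L^\infty)^3$ is compatible, $\rho_0^{-1}\in L^\infty$, and $f\in L^\infty(0,\infty;W^{1,\infty})$. There is a global weak solution with these data which satisfies \eqref{e:en1} and \eqref{e:en2} for every $t$, and for which $u$ and $\rho$ are H\"older continuous on each compact subset of $\T\times(0,\infty)$. If $f$ has compact support in time, this solution undergoes fast flocking in $L^\infty\times L^\infty$, and in particular fast alignment.
\end{theorem}

\begin{theorem}\label{t:st}
Suppose in addition that $u_0,\rho_0,e_0\in W^{1,\infty}$ and $f\in L^\infty(0,\infty;W^{2,\infty})$. There is exactly one global strong solution with these data, and $u,\rho\in C((0,\infty);C^1)$. If $f$ has compact support in time, this solution undergoes fast flocking in $C^{1,\beta}\times C^{1,\beta}$ for some $\beta>0$.
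\end{theorem}

These statements contain those of \cite{L}. There, Theorem \ref{t:en} requires $u\in L^3B^{1/3}_{3,c_0}$ and $\rho\in L^3B^{1/3}_{3,\infty}$ when $\a<1$. Theorem \ref{t:wk} asserts energy inequalities and alignment, rather than equalities and flocking. Theorem \ref{t:st} excludes $\a=1$ except for uniqueness, and gives a rate only in $W^{1,\infty}\times L^\infty$.

The proof is simpler in four places.
\begin{enumerate}
\item \emph{Gradient bounds.} In \cite{L}, separate nonlinear arguments bound $\rho'$ for small times, $\rho'$ for large times, and $(\rho u)'$ for $\a>1$. The decay of $u'$ is then taken from \cite{ST2,ST3}. We estimate $u'$ first, through an identity in which $\rho'$ does not appear (Lemma \ref{l:ric}). This takes one paragraph for all $\a$. The estimate for $\rho'$ is then linear, and decay follows by interpolation.
\item \emph{H\"older bounds.} A direct comparison with $|x-y|^\g$ (Lemma \ref{l:hol}) replaces the appeal to \cite{S}. It involves no iteration and no specially designed modulus.
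\item \emph{Energy laws.} The relation $u'=e+\L\rho$ puts $u'$ in the dual of the energy space. Mollification then replaces the Littlewood--Paley analysis of \cite{L}.
\item \emph{Uniqueness.} A maximum principle for two primitives replaces three coupled energy estimates.
\end{enumerate}
Apart from textbook facts, we quote only the Kato--Ponce inequality and Friedrichs' commutator lemma. Both are stated in Section \ref{ss:ex}, where they serve for the local theory. Borrowed ideas are credited where they occur.

Section \ref{s:reg} contains the a priori bounds and the proof of Theorem \ref{t:reg}. Theorems \ref{t:en}, \ref{t:wk}, and \ref{t:st} are proved in Sections \ref{s:en}, \ref{s:wk}, and \ref{s:st}.

\section{Regular Solutions: Bounds and Existence}\label{s:reg}

Until Section \ref{ss:ex}, $(u,\rho)$ is a regular solution on $[0,T]$ with $f\in L^\infty(0,\infty;H^4)$. In particular $u(t)\in C^3$ and $\rho(t)\in C^2$, and the time derivatives of $u,\rho,u',\rho',q,p$ lie in $L^\infty(0,T;H^1)$.

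We differentiate maxima in the usual way. Let $K$ be compact and let $F$ be a primitive in time of a bounded measurable $C(K)$-valued function. Then $\max_KF$ is Lipschitz, and for a.e.\ $t$ its derivative equals $F_t(\xi,t)$ at every maximum point $\xi$. Indeed, $\max_KF-F(\xi,\cdot)$ has a minimum at $t$.

We write $C_0$ for constants depending only on $\a$ and on upper bounds for $T$ and for the $L^\infty$ norms of $u_0,\rho_0,\rho_0^{-1},e_0,f,f'$. Constants $C_1$ may also depend on bounds for the $L^\infty$ norms of $u_0',\rho_0',e_0',f''$. This notation includes one more assertion: \emph{if $f=0$ for $t\ge t_0$, the dependence on $T$ can be replaced by dependence on $t_0$.} The exponents $\g$ in \eqref{e:hol} and $\g_1$ in Proposition \ref{p:C1} have the same dependence as $C_0$ and $C_1$, respectively.

\subsection{$L^\infty$ Bounds}
This step follows \cite{ST2,KT,L}. Working with $1/\rho$ makes its first half linear.

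\begin{prop}\label{p:inf}
We have $\|u\|+\|\rho\|+\|\rho^{-1}\|+\|e\|\le C_0$. On any time interval where $f=0$, the intervals $[\min u,\max u]$ are nested, and their length decays at least like $\exp(-\k\cM t)$, where $\k=\k(\a)>0$.
\end{prop}

\begin{proof}
Let $\k$ be the minimum of the periodized kernel $\sum_n|z+2\pi n|^{-1-\a}$. By \eqref{e:D1}, $u_+=\max u$ and $u_-=\min u$ satisfy
\[
\dot u_+\le\|f\|-\k\int_\T(u_+-u)\rho\,dx,\qquad \dot u_-\ge-\|f\|+\k\int_\T(u-u_-)\rho\,dx.
\]
This proves the claims about $u$.

Next, $D(1/\rho)=q+\L\rho/\rho$, and at a minimum of $\rho$ we have $\L\rho\le\k(2\pi\rho-\cM)$. Hence $V=\|\rho^{-1}\|$ and $Q=\|q\|$ satisfy
\[
\dot V\le Q+2\pi\k-\k\cM V,\qquad \dot Q\le\|f'\|V.
\]
Gr\"onwall's inequality bounds both on finite intervals. Once $f$ vanishes, $Q$ stops growing and the damping term keeps $V$ bounded. So $V+Q\le C_0$.

Finally, suppose $R=\max\rho\ge\cM$ and let $r=\cM/R\le1$. At a maximum of $\rho$, keeping only $|z|<r$ gives $\L\rho\ge r^{-1-\a}(2rR-\cM)=R(R/\cM)^\a$. Therefore $\dot R\le R^2(Q-(R/\cM)^\a)$. Thus $R\le C_0$, and $\|e\|\le QR\le C_0$.
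\end{proof}

\subsection{Bounds in H\"older Spaces}
Consider the operators
\[
L_kw(x)=-\pv\int_\R\d_zw(x)\frac{k(x,z,t)}{|z|^{1+\a}}\,dz.
\]
We assume that the kernel $k$ and the drift $u$ satisfy, for some $B\ge1$,
\begin{equation}\label{e:B}
\begin{gathered}
B^{-1}\le k\le B,\qquad |k(x,z,t)-k(x,-z,t)|\le B|z|,\\
|\d_zu|\le B|z|^{1-\a}\quad\text{for }0<|z|\le1.
\end{gathered}
\end{equation}
The next estimate is of the type proved by Silvestre \cite{S}, where a small exponent is likewise used to control the tails. We obtain it by the two-point method of \cite{IL,BCI,KNV}, with a time-dependent modulus as in \cite{K}.

\begin{lemma}\label{l:hol}
There is $\g=\g(\a,B)\in(0,\a/2)$ with the following property. Assume \eqref{e:B}, and let $w\in C([0,T];C^1(\T))$, with $w_t\in L^\infty(0,T;C(\T))$, solve
\[
w_t+uw'+L_kw=g
\]
at every $x$ for a.e.\ $t$. If $A>2\sup|w|+108B\sup|g|$, then
\[
[w(t)]_\g\le A\tau^{-\g/\a},\qquad\tau=\min(t,1).
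\]
If also $A\ge[w(0)]_\g$, the same bound holds with $\tau\equiv1$.
\end{lemma}

\begin{proof}
Let $\omega(r)=A\tau^{-\g/\a}r^\g$ and
\[
\Phi(t)=\max_{x,y\in\R}\big[w(x,t)-w(y,t)-\omega(|x-y|)\big]\ge0.
\]
Only $x\in[0,2\pi]$ and $|x-y|\le1$ matter here. In the first case $\Phi$ vanishes for small $t>0$, and in the second $\Phi(0)=0$. It therefore suffices to show that $\dot\Phi\le0$ a.e.\ on $\{\Phi>0\}$.

At such a time let $(x,y)$ be a maximum point and $r=|x-y|$. Then $r>0$ and $\omega(r)<w(x)-w(y)<A$, so $r^\a<\tau\le1$. We compare every term with
\[
S=\omega(r)r^{-\a}\ge A.
\]
First, $-\p_t\omega(r)\le(\g/\a)S$. Second, $w'(x)=w'(y)=\pm\g\omega(r)/r$, so
\[
|u(x)w'(x)-u(y)w'(y)|\le\g BS.
\]

To treat the diffusion, define $P_1,P_2$ by
\begin{align*}
w(\xi)-w(x)&=\omega(|\xi-y|)-\omega(r)-P_1(\xi),\\
w(y)-w(\xi)&=\omega(|\xi-x|)-\omega(r)-P_2(\xi).
\end{align*}
Both are nonnegative, by maximality. Integrating the first line against the kernel at $x$ gives $-L_kw(x)$, and integrating the second against the kernel at $y$ gives $L_kw(y)$. After the substitution $z=\pm rs$, the $\omega$-terms of each line contribute
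\[
S\ \pv\int_\R\frac{|1+s|^\g-1}{|s|^{1+\a}}\,k(\cdot,\pm rs,t)\,ds\le\nu(\g)S,\qquad
\nu(\g)=\frac{B\g}{2-\a}+2B\int_1^\infty\frac{(1+s)^\g-1}{s^{1+\a}}\,ds.
\]
For $|s|<1$ we used $(1+s)^\g-1\le\g s$ and the bound on the odd part of $k$. By dominated convergence, $\nu(\g)\to0$ as $\g\to0$.

The $P$-terms give a gain that does not degenerate with $\g$. Choose an interval of length $r$ whose points are at distance between $r$ and $3r$ from both $x$ and $y$. On this interval $P_1+P_2\ge w(x)-w(y)\ge\omega(r)$. Hence the $P$-terms together contribute at most $-B^{-1}(3r)^{-1-\a}r\omega(r)\le-S/(27B)$. Altogether,
\[
\dot\Phi\le\Big(\frac\g\a+\g B+2\nu(\g)-\frac1{27B}\Big)S+2\sup|g|.
\]
Fix $\g$ so small that the bracket is at most $-1/(54B)$. Since $S\ge A$, we get $\dot\Phi\le0$.
\end{proof}

The hypothesis on the drift comes from the relation $u'=e+\L\rho$.

\begin{lemma}\label{l:inc}
For $0\le\beta<\a/2$ and $0<r\le1$,
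\[
\|\d_ru\|\le C(\a,\beta)\big(\|u\|+\|e\|+[\rho]_\beta\big)r^{1+\beta-\a}.
\]
\end{lemma}

\begin{proof}
This is trivial if $1+\beta-\a\le0$. Otherwise, write
\[
\d_ru(x)=\int_x^{x+r}e\,dy+\int_0^\infty\!\!\int_x^{x+r}\big(\d_z\rho(y-z)-\d_z\rho(y)\big)\,dy\,\frac{dz}{z^{1+\a}}.
\]
The inner integral is at most $2\min(r,z)[\rho]_\beta z^\beta$ in absolute value. Now integrate in $z$.
\end{proof}

By Proposition \ref{p:inf} and Lemma \ref{l:inc} with $\beta=0$, condition \eqref{e:B} holds for $k=\rho(x,t)$ with $B=C_0$. Apply Lemma \ref{l:hol} to the density equation in \eqref{e:D1}, and then Lemma \ref{l:inc} with $\beta=\g$. We obtain
\begin{equation}\label{e:hol}
[\rho(t)]_\g\le C\tau^{-\g/\a},\qquad |\d_zu/z|\le C\tau^{-\g/\a}|z|^{\g-\a}\quad(0<|z|\le1).
\end{equation}
This holds in two versions: with $\tau=\min(t,1)$ and $C=C_0$, and with $\tau\equiv1$ and $C=C_1$.

\subsection{A Riccati Equation for $u'$}
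Differentiating the alignment force produces a term containing $\rho'$. In \cite{ST3}, terms of this kind are estimated by subtracting $zu'(x)$ from $\d_zu$ and integrating by parts. We perform the same manipulation on the whole derivative. The pieces then combine into one operator that obeys the maximum principle.

\begin{lemma}\label{l:ric}
We have
\begin{equation}\label{e:ric}
Du'+J=-(1+\a)(u')^2+\a eu'+f',
\end{equation}
where
\begin{equation}\label{e:J}
J(x)=(1+\a)\,\pv\int_\R\Big(u'(x)-\frac{\d_zu(x)}z\Big)\frac{\rho(x+z)}{|z|^{1+\a}}\,dz.
\end{equation}
Moreover, $J=L_ku'$, where $k$ is the following average of the density:
\begin{equation}\label{e:k}
k(x,z)=(1+\a)\int_1^\infty\rho(x+sz)\frac{ds}{s^{2+\a}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $h(z)=\d_zu(x)-zu'(x)$, so that $h'(z)=\d_zu'(x)$. The $x$-derivative of the numerator in \eqref{e:D1} is
\[
\d_zu'\,\rho(x+z)+\d_zu\,\rho'(x+z)=\p_z\big[h(z)\rho(x+z)\big]+u'(x)\,z\,\p_z\d_z\rho.
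\]
Multiply by $|z|^{-1-\a}$ and integrate by parts. The first term gives $-J$. The second gives $-\a u'\L\rho$, because $\p_z(z|z|^{-1-\a})=-\a|z|^{-1-\a}$. Thus
\[
Du'+(u')^2=-J-\a u'\L\rho+f',
\]
and substituting $\L\rho=u'-e$ gives \eqref{e:ric}.

The function $K(z)=k(x,z)|z|^{-1-\a}$ satisfies $K'(z)=-(1+\a)\rho(x+z)z^{-1}|z|^{-1-\a}$. Hence $J=\pv\int hK'\,dz=-\pv\int h'K\,dz=L_ku'$.

All three integrations by parts are performed on $\e<|z|<1/\e$. The boundary terms come from $F(z)|z|^{-1-\a}$, where $F$ is $h\rho(x+z)$, $z\d_z\rho$, or $hk$. In each case $F=cz^2+O(|z|^3)$ near $0$ and $F=O(|z|)$ at infinity. The leading terms at $\pm\e$ cancel, leaving $O(\e^{2-\a}+\e^\a)\to0$.
\end{proof}

As in \cite{CV,ST1,ST3}, control of increments forces the dissipation to be large at an extremum of the gradient. With \eqref{e:J} this can be read off directly.

\begin{prop}\label{p:lip}
We have $\|u'(t)\|\le C_0/\min(t,1)$ and $\|u'(t)\|\le C_1$.
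\end{prop}

\begin{proof}
Take either version of \eqref{e:hol} and let $N=\|u'(t)\|$. Let $\lambda\ge1$ be a constant to be chosen, and put $r=(\lambda N)^{-1/\a}$. There is a threshold $N_*\ge1$, depending on $\lambda$ and the constants in \eqref{e:hol}, such that $\tau N\ge N_*$ implies $2r\le1$ and
\[
|\d_zu/z|\le C\tau^{-\g/\a}r^{\g-\a}=C\lambda^{1-\g/\a}(\tau N)^{-\g/\a}N\le N/2\qquad(r\le z\le2r).
\]
Suppose $\tau N\ge N_*$, and let $u'(x)=\pm N$. By the mean value theorem, the integrand of $\pm J(x)$ in \eqref{e:J} is nonnegative. Keeping only $r\le z\le2r$ gives $\pm J(x)\ge Nr^{-\a}/C_0=\lambda N^2/C_0$. By \eqref{e:ric},
\[
\dot N\le(C_0-\lambda/C_0)N^2\le-N^2
\]
once $\lambda$ is fixed large enough. Hence $\frac d{dt}(\tau N)\le N-\tau N^2\le0$ whenever $\tau N\ge N_*$. We conclude that $\tau N\le\max(N_*,\tau(0)\|u_0'\|)$.
\end{proof}

\subsection{Linear Bounds on the Remaining Derivatives}

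\begin{prop}\label{p:C1}
We have $\|\rho'\|+\|e'\|\le C_1$. For some $\g_1>0$,
\[
[u'(t)]_{\g_1}+[\rho'(t)]_{\g_1}\le C_1\min(t,1)^{-\g_1/\a}.
\]
\end{prop}

\begin{proof}
Differentiate the continuity equation and use $u''=e'+\L\rho'$:
\begin{equation}\label{e:drho}
D\rho'+\rho\L\rho'=-2u'\rho'-\rho e',\qquad e'=q\rho'+\rho^2p.
\end{equation}
Together with \eqref{e:D2}, this is a linear system for $(\rho',p)$ whose coefficients are already bounded. The maximum principle gives
\[
\frac d{dt}\big(\|\rho'\|+\|p\|\big)\le C_1\big(1+\|\rho'\|+\|p\|\big),
\]
which bounds $\rho'$, $p$, and $e'$ on finite intervals.

If $f=0$ for $t\ge t_0$, we must remove the dependence on $T$. In this case $\|p\|$ is constant after $t_0$, so $\|p\|\le C_1$. Let $Y=\sup_{[0,T]}\|\rho'\|$. Lemma \ref{l:hol} applied to \eqref{e:drho} gives $[\rho'(t)]_\g\le C_1(1+Y)$ for $t\ge1$. For such $t$ and a small enough fixed $r$,
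\[
\|\rho'\|\le r^\g[\rho']_\g+r^{-1}\|\rho\|\le Y/2+C_1.
\]
Since $\|\rho'\|\le C_1$ for $t\le1$, we get $Y\le C_1$, and then $\|e'\|\le C_1$.

The kernel \eqref{e:k} lies between $\min\rho$ and $\max\rho$, and $|k(x,z)-\rho(x)|\le\frac{1+\a}\a\|\rho'\||z|$. So \eqref{e:B} holds with $B=C_1$ for both \eqref{e:ric} and \eqref{e:drho}. Their right sides are bounded by $C_1$, and Lemma \ref{l:hol} gives the last claim.
\end{proof}

\subsection{Existence}\label{ss:ex}
What remains of Theorem \ref{t:reg} is a standard energy argument; compare \cite{ST1,DKRT} for $f=0$. We use two classical facts.
\begin{itemize}
\item \emph{Kato--Ponce} (\cite{KP}; for general operators, \cite[Section 3.6]{T}). If $s\ge1$ and $P$ has symbol $|n|^s$ or $i\operatorname{sgn}(n)|n|^s$, then $[P,g]h=P(gh)-gPh$ satisfies
\[
\|[P,g]h\|_{L^2}\le C_s\big(\|g\|_{W^{1,\infty}}\|h\|_{H^{s-1}}+\|g\|_{H^s}\|h\|\big).
\]
\item \emph{Friedrichs} (see \cite[Lemma II.1]{DL}). If $u\in W^{1,\infty}$ and $w\in L^2$, then $\|uw_\e'-(uw')_\e\|_{L^2}$ is at most $C\|u'\|\|w\|_{L^2}$ and tends to $0$ as $\e\to0$.
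\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:reg}]
\emph{Step 1: Energy estimate.} Put $a=\p_x^4u$, $b=\p_x^3e$, and
\begin{gather*}
E=1+\|u\|_{L^2}^2+\|a\|_{L^2}^2+\|b\|_{L^2}^2,\qquad G=\|\sqrt\L\,a\|_{L^2},\\
\Theta=\|u\|_{W^{1,\infty}}+\|\rho\|_{W^{1,\infty}}+\|\rho^{-1}\|+\|e\|.
\end{gather*}
In this step the solution is smooth in $x$, and $C$ depends only on $\a$ and bounds for $\Theta$ and $\|f\|_{H^4}$. Since $e$ has mean zero and $\L\rho=u'-e$, the norms $\|u\|_{H^4}$, $\|e\|_{H^3}$, and $\|\rho\|_{H^{3+\a}}$ are at most $CE^{1/2}$. From \eqref{e:cons} and \eqref{e:e},
\begin{equation}\label{e:ab}
\begin{aligned}
b_t+ub'&=\p_x^4f-[\p_x^4,u]e,\\
a_t+ua'+\L\p_x^3(\rho u')&=\p_x^4f-[\p_x^4,u]e-[\L\p_x^3,u]\rho'.
\end{aligned}
\end{equation}
By Kato--Ponce and $3+\a<4+\a/2$, both right sides are bounded in $L^2$ by $C(E^{1/2}+G)$. With $P=\sqrt\L\,\p_x^3$, Kato--Ponce also gives
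\[
\int_\T a\,\L\p_x^3(\rho u')\,dx=\int_\T Pu'\,\big(\rho Pu'+[P,\rho]u'\big)\,dx\ge\Theta^{-1}G^2-CE^{1/2}G.
\]
Test \eqref{e:ab} with $b$ and $a$, and the velocity equation with $u$. Young's inequality yields
\begin{equation}\label{e:E}
\dot E+\Theta^{-1}G^2\le CE.
\end{equation}

\emph{Step 2: Local solution.} Let $\Pi_n$ be the projection onto frequencies at most $n$. Solve the ordinary differential equations
\[
u_t=\Pi_n\big(f-ue-\L(\rho u)\big),\qquad\rho_t=-\Pi_n(\rho u)',\qquad e:=u'-\L\rho,
\]
with data $(\Pi_nu_0,\Pi_n\rho_0)$. Then $e_t=\Pi_n(f-ue)'$. The projection disappears on testing, so \eqref{e:E} holds. As long as $\rho\ge\frac12\min\rho_0$, both $\Theta$ and $\|\rho_t\|$ are bounded in terms of $E$. For large $n$, therefore, $E$, $\|\rho^{-1}\|$, and $\int G^2\,dt$ stay bounded on an interval $[0,T_*]$. Its length depends only on $\a$, $f$, and bounds for $\|\rho_0^{-1}\|$ and the $H^4\times H^{3+\a}$ norm of the data. By Arzel\`a--Ascoli, a subsequence converges in $C([0,T_*];H^3\times H^3)$ to a solution of \eqref{e:sys} with the same bounds. Since $\Theta$ converges uniformly, the limit also inherits the bound $E(t)\le E(0)\exp(Ct)$, with $C$ determined by its own $\sup\Theta$.

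\emph{Step 3: Continuity in time.} Let $(w,\sigma)$ be $(b,0)$ or $(a,\a/2)$. Then $w\in L^2H^\sigma$, and $F=w_t+uw'\in L^2H^{-\sigma}$ by \eqref{e:ab}. By Friedrichs' lemma, $F^\e=\p_tw_\e+uw_\e'$ converges to $F$ in $L^2H^{-\sigma}$. Since
\[
\frac d{dt}\|w_\e-w_{\e'}\|_{L^2}^2\le\|u'\|\|w_\e-w_{\e'}\|_{L^2}^2+2\|F^\e-F^{\e'}\|_{H^{-\sigma}}\|w_\e-w_{\e'}\|_{H^\sigma},
\]
the family $w_\e$ is Cauchy in $C([0,T_*];L^2)$. Thus $a$, $b$, and $\L\p_x^3\rho=a-b$ are continuous in $L^2$, and the solution is regular.

\emph{Step 4: Continuation.} Fix $T$ and repeat the construction. As long as $t\le T$, Propositions \ref{p:inf}, \ref{p:lip}, and \ref{p:C1} give $\Theta\le C_1$, and hence $E(t)\le E(0)\exp(CT)$. The time steps are therefore bounded below, and we reach $T$.
\end{proof}

\section{Energy Balance}\label{s:en}

\begin{proof}[Proof of Theorem \ref{t:en}]
After a modification on a null set of times, $u$ and $\rho$ are absolutely continuous with values in $H^{-1}$, take their initial values, and satisfy \eqref{e:cons}. Fix $t$, let $\cH=L^2(0,t;H^{\a/2})$, and let $\langle\cdot,\cdot\rangle$ be the pairing of $\cH^*=L^2(0,t;H^{-\a/2})$ with $\cH$. For $g,h\in\cH$,
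\begin{equation}\label{e:form}
\langle\L g,h\rangle=\frac12\int_0^t\!\!\int_\T\!\int_\R\frac{\d_zg\,\d_zh}{|z|^{1+\a}}\,dz\,dx\,ds.
\end{equation}
In particular $\cH\cap L^\infty$ is an algebra. Any product of $u,\rho,u_\e,\rho_\e$ is thus bounded in $\cH$, and converges weakly there as $\e\to0$. The point of the proof is that \eqref{e:cons} gives not only $u_t\in\cH^*$ but also
\[
u'=e+\L\rho\in\cH^*.
\]

\emph{Part 1: Kinetic energy.} The function $u_\e^2/2$ is smooth in $x$ and $H^1$ in time, so we may use it to test the continuity equation:
\[
\frac12\int_\T\rho u_\e^2\,dx\Big|_0^t=\langle\p_tu_\e,\rho u_\e\rangle+\langle u_\e',\rho uu_\e\rangle.
\]
In each pairing the first entry converges strongly and the second weakly. In the limit we insert \eqref{e:cons}, and the terms containing $e$ cancel:
\[
\frac12\int_\T\rho u^2\,dx\Big|_0^t=\langle u_t,\rho u\rangle+\langle u',\rho u^2\rangle
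=\langle f,\rho u\rangle-\langle\L(\rho u),\rho u\rangle+\langle\L\rho,\rho u^2\rangle.
\]
This is \eqref{e:en1}, by \eqref{e:form} and the identity $(\d_z(\rho u))^2-\d_z\rho\,\d_z(\rho u^2)=\rho(x)\rho(x+z)(\d_zu)^2$.

\emph{Part 2: Density.} As in \cite{DL,CET}, mollify the continuity equation and test it with $2\rho_\e$:
\begin{equation}\label{e:rhoeps}
\int_\T\rho_\e^2\,dx\Big|_0^t=-\langle u',\rho_\e^2\rangle+2\int_0^t\!\!\int_\T\big((\rho u)_\e-u\rho_\e\big)\rho_\e'\,dx\,ds.
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2(\T\times(0,t))$. Plancherel's theorem gives $\|\d_zu\|_2\le C|z|^{1-\a/2}\|u'\|_{\cH^*}$. Since $\rho$ is bounded,
\[
\|(\rho u)_\e-u\rho_\e\|_2=\Big\|\int_\R\eta_\e(z)\rho(\cdot-z)\,\d_{-z}u\,dz\Big\|_2\le C\e^{1-\a/2}.
\]
On the other hand, dominated convergence gives
\[
\e^{2-\a}\|\rho_\e'\|_2^2=C\int_0^t\sum_n|\e n|^{2-\a}|\hat\eta(\e n)|^2\,|n|^\a|\hat\rho(n,s)|^2\,ds\to0.
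\]
So the last term in \eqref{e:rhoeps} vanishes in the limit, and $\int_\T\rho^2\,dx\big|_0^t=-\langle e+\L\rho,\rho^2\rangle$. By \eqref{e:form}, this is \eqref{e:en2}.
\end{proof}

\section{Weak Solutions}\label{s:wk}

We now prove Theorem \ref{t:wk}.

\subsection{Construction}
As in \cite{L}, we approximate by regular solutions. Let $(u^\e,\rho^\e)$ be given by Theorem \ref{t:reg} for the data $((u_0)_\e,(\rho_0)_\e)$ and the force $f_\e$. Compatibility gives $e^\e(0)=(e_0)_\e$, so $C_0$ and $\g$ can be taken independent of $\e$. By Proposition \ref{p:inf}, the functions $u^\e$, $\rho^\e$, $1/\rho^\e$, and $e^\e$ are uniformly bounded on $\T\times[0,T]$. By Theorem \ref{t:en}, $u^\e$ and $\rho^\e$ are then bounded in $L^2(0,T;H^{\a/2})$.

Let $w$ be $u^\e$ or $\rho^\e$, and let $0<t_1<T$. By \eqref{e:hol} and Proposition \ref{p:lip}, $[w]_\g\le C$ on $[t_1,T]$. By \eqref{e:cons}, the mollification of $w$ at scale $r\le1$ satisfies $\|\p_tw_r\|\le Cr^{-2}$. Therefore
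\[
\|w(t)-w(s)\|\le C\big(r^\g+r^{-2}|t-s|\big),\qquad s,t\in[t_1,T].
\]
Taking $r=\min(1,|t-s|^{1/3})$ gives a H\"older bound on $\T\times[t_1,T]$ that is uniform in $\e$.

Along a diagonal subsequence, $u^\e\to u$ and $\rho^\e\to\rho$ locally uniformly on $\T\times(0,\infty)$, and $e^\e\rightharpoonup e$ weak-$*$ in each $L^\infty(\T\times(0,T))$. By boundedness, $u^\e$ and $\rho^\e$ also converge in each $L^2(\T\times(0,T))$. Every term in the weak formulation passes to the limit, and so do the bounds above. Thus $(u,\rho,e)$ is a global weak solution with the stated H\"older continuity. Theorem \ref{t:en} gives \eqref{e:en1} and \eqref{e:en2} for a.e.\ $t$, and continuity extends them to every $t>0$.

\subsection{A Compactly Supported Force}\label{ss:flock}
Suppose $f=0$ for $t\ge t_0$, where $t_0\ge1$. The last assertion of Proposition \ref{p:inf} passes to the limit. The intervals $[\min u,\max u]$ therefore shrink to a point $\bar u$, and
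\[
\|u(t)-\bar u\|\le C\exp(-\k\cM t).
\]
Following \cite{ST2}, let $\tilde\rho(x,t)=\rho(x+t\bar u,t)$ and define $\tilde u$ likewise. Then $\tilde\rho_t=-(\tilde\rho(\tilde u-\bar u))'$, and $[\tilde\rho(t)]_\g\le C_0$ for all $t\ge t_0$. Mollifying at scale $r$ as above,
\[
\|\tilde\rho(t)-\tilde\rho(s)\|\le C\big(r^\g+r^{-1}\exp(-\k\cM s)\big),\qquad t\ge s\ge t_0.
\]
With $r=\exp(-\k\cM s/2)$, we see that $\tilde\rho(t)$ converges uniformly, at an exponential rate, to some $\rho_\infty$. This completes the proof of Theorem \ref{t:wk}.\qed

\section{Strong Solutions}\label{s:st}

It remains to prove Theorem \ref{t:st}.

\subsection{Existence and Flocking}
Under the stronger hypotheses, $C_1$ and $\g_1$ are also independent of $\e$ in the construction above. The limit inherits the bounds of Propositions \ref{p:lip} and \ref{p:C1}, so it is a strong solution. For $t>0$, both $u$ and $\rho$ are continuous with values in $C(\T)$ and locally bounded with values in $C^{1,\g_1}$. By interpolation they belong to $C((0,\infty);C^1)$.

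If $f$ has compact support in time, the $C^{1,\g_1}$ bounds are uniform for $t\ge1$, and so $\rho_\infty\in C^{1,\g_1}$. Interpolating with the decay of Section \ref{ss:flock} gives fast flocking in $C^{1,\beta}\times C^{1,\beta}$ for every $\beta\in(0,\g_1)$.

\subsection{Uniqueness}
We compare primitives of $\rho$ and $e$. These variables appear in \cite{BKM} for $e=0$ and in \cite{LT} for less singular kernels. Given two strong solutions $(u_i,\rho_i,e_i)$ on $[0,T]$ with the same data and force, put
\[
\mu=-\int_0^t(\rho_1u_1-\rho_2u_2)\,ds,\qquad\psi=-\int_0^t(e_1u_1-e_2u_2)\,ds.
\]
These functions are Lipschitz in $(x,t)$ and vanish at $t=0$. By \eqref{e:cons},
\[
\mu'=\rho_1-\rho_2,\qquad\psi+\L\mu=u_1-u_2,\qquad\psi'=e_1-e_2.
\]
With $D_2=\p_t+u_2\p_x$, it follows that $D_2\mu=-\rho_1(u_1-u_2)$ and $D_2\psi=-e_1(u_1-u_2)$. Equation \eqref{e:e} holds in distributions for every weak solution. Together with the continuity equation, it shows that $q_1=e_1/\rho_1$ is Lipschitz in $(x,t)$. Setting $\zeta=\psi-q_1\mu$, we obtain
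\[
D_2\mu+\rho_1\L\mu=-\rho_1\zeta-e_1\mu,\qquad D_2\zeta=-\mu\,D_2q_1.
\]
Since $\mu(t)\in W^{2,\infty}$, the integral defining $\L\mu$ converges at every point, and the maximum principle applies to the first equation. The second can be integrated along almost every trajectory of the bi-Lipschitz flow of $u_2$. Hence
\[
\|\mu(t)\|+\|\zeta(t)\|\le C\int_0^t\big(\|\mu(s)\|+\|\zeta(s)\|\big)\,ds.
\]
Gr\"onwall's inequality gives $\mu=\zeta=0$. Then $\psi=0$, and the two solutions coincide.\qed

\end{document}
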